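\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{examp}{Example}[section]

\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ad}{\mathrm{ad}}

\title{Superpotential algebras and the volume cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davison showed that the fundamental group algebra of a closed aspherical
manifold can be exact Calabi-Yau, or a superpotential algebra, only if it has a
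nontrivial central unit. Hyperbolic manifolds therefore give counterexamples to
a conjecture of Ginzburg. We give a short algebraic proof that uses neither loop
spaces nor noncommutative symplectic geometry. It rests on the fact that a
simplex with a repeated vertex has zero volume. The proof covers all Ginzburg dg
algebras in Davison's sense, including a case that the original argument misses.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $M$ be a closed orientable manifold with contractible universal cover.
Kontsevich observed that $k[\pi_1(M)]$ is a Calabi-Yau algebra, and Ginzburg
conjectured that in dimension 3 it comes from a superpotential
(\cite{Ginz} Section 6). Davison \cite{Dav} found an obstruction. If
$k[\pi_1(M)]$ is exact Calabi-Yau, or is quasi-isomorphic to a Ginzburg dg
algebra (GDGA), then it has a central unit that is not a scalar. Hyperbolic
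manifolds of dimension at least 2 admit no such unit, so their fundamental group
algebras are not superpotential algebras. These statements are Theorem 6.1.3 and
Corollaries 6.1.4 and 6.2.4 of \cite{Dav}, and we prove all three.

\smallbreak
The only earlier proof known to us is Davison's, which is recounted in
\cite{Mis}. One half of it identifies cyclic homology with the equivariant
homology of the free loop space, by a theorem of Jones \cite{Jones}, and studies
the Gysin sequence on the component of constant loops. The other half argues
that a GDGA is exact Calabi-Yau, starting from Ginzburg's theorem that
noncommutative symplectic reduction produces Calabi-Yau algebras.

\smallbreak
We replace the first half by one formula. An alternating cocycle dual to $[M]$
defines a functional $\tau$ on Hochschild chains. It takes the value 1 on the
fundamental class, and it vanishes term by term on the image of the Connes
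differential. For the second half we observe that Ginzburg's theorem is not
needed. To produce a unit, a Hochschild class only has to take the value 1 under
some natural functional, and differentiation with respect to the last generator
$t$ of a GDGA provides one. The symplectic form and the superpotential then drop
out. What matters is that the differential of $t$ is a sum of commutators.

\smallbreak
One step of our proof is an addition to \cite{Dav}. The assertion that every
GDGA is exact Calabi-Yau (\cite{Dav} Theorem 4.3.8) fails as stated, because of
an obstruction in the cyclic homology of the degree zero part $F$. To obtain
Davison's corollaries for all the algebras $F$ that he allows, we show by
reduction modulo a prime that $\tau$ does not see this obstruction. This takes
Lemmas \ref{lift} and \ref{modp}. Both can be skipped if $\dim M$ is even or if
$\HC_1(F)=0$, for instance if $F$ is a free algebra.

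\subsection{Structure of the paper}
Section 2 fixes notation and introduces unimodular classes, our substitute for
nondegenerate ones. In Section 3 we show that a GDGA carries a unimodular class
coming from $F$.

\smallbreak
Section 4 concerns $k[\pi_1(M)]$. There we construct $\tau$, relate unimodular
classes to central units, and prove that $\tau$ vanishes on classes coming from
$F$.

\smallbreak
The main results follow in Section 5. The theorem on exact Calabi-Yau structures
needs only Sections 2, \ref{PD} and \ref{vol}. Section 6, on which nothing else
depends, exhibits a GDGA that is not exact Calabi-Yau.

\subsection{Acknowledgements}
The main statements, and the idea of comparing a class with the fundamental class
by a central unit, are Davison's. The deduction of the Calabi-Yau property from
group cohomology is close to that of Lambre (\cite{Lam} Section 6). The
functional $\tau$ is Connes' cyclic cocycle attached to a group cocycle
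(\cite{Con} Chapter III), and its vanishing on exact classes also follows from
Burghelea's calculation \cite{Bur}. The staircase in Proposition \ref{stair} is
modelled on the description of cyclic homology by free resolutions, due to Feigin
and Tsygan \cite{FT}. The calculation with the Fedosov product in Lemma
\ref{lift} comes from Cuntz and Quillen \cite{CQ2}. Reduction modulo $p$ was
applied to traces on group algebras by Zalesskii \cite{Zal}, and the special role
of words with $p$-fold symmetry is familiar from Kaledin's Cartier isomorphism
\cite{Kal}.

\section{Definitions and notation}

\subsection{Standing conventions}
As in \cite{Dav}, $k$ is a field of characteristic zero and algebras are unital.
Gradings are homological. Manifolds are smooth, closed and connected. A manifold
is \emph{aspherical} (`acyclic' in \cite{Dav}) if its universal cover is
contractible, and its fundamental group is then torsion-free. A unit is
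\emph{nontrivial} if it does not lie in $k$.

\subsection{Hochschild and cyclic homology}
We use the following standard facts \cite{Lod,CQ2}. For an algebra $R$ and a
bimodule $N$, the Hochschild homology $\Ho_*(R,N)$ is computed by
$C_n(R,N)=N\otimes(R/k)^{\otimes n}$, with differential
\[
b(a_0,\ldots,a_n)=\sum_{i=0}^{n-1}(-1)^i(a_0,\ldots,a_ia_{i+1},\ldots,a_n)
+(-1)^n(a_na_0,a_1,\ldots,a_{n-1}).
\]
When $N=R$ we write $C_n(R)$ and $\HH_n(R)$. Writing $(a_0,\ldots,a_n)$ as
$a_0Da_1\cdots Da_n$ identifies $C(R)$ with the algebra of noncommutative
differential forms, whose differential is
$D(a_0,\ldots,a_n)=(1,a_0,\ldots,a_n)$. The operator $\kappa=1-bD-Db$ commutes
with $b$ and $D$, and for an $n$-form $\alpha$ we have
\begin{equation}\label{forms}
b(\alpha\,Da)=(-1)^n(\alpha a-a\alpha),\qquad
\kappa(\alpha\,Da)=(-1)^n(Da)\,\alpha.
\end{equation}
The Connes differential on $C_n(R)$ is $B=(1+\kappa+\cdots+\kappa^n)D$. It
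satisfies $B^2=bB+Bb=0$, and its image lies in that of $D$.

\smallbreak
Cyclic homology is the homology of $CC_n(R)=C_n(R)\oplus C_{n-2}(R)\oplus\cdots$
with the differential
\[
\partial(y_n,y_{n-2},\ldots)=(by_n+By_{n-2},\ by_{n-2}+By_{n-4},\ \ldots).
\]
Deleting the first component defines the map $S$ in the Connes long exact
sequence
\[
\cdots\to\HH_n(R)\to\HC_n(R)\xrightarrow{S}\HC_{n-2}(R)
\xrightarrow{B}\HH_{n-1}(R)\to\cdots,
\]
in which the connecting map applies $B$ to the first component.

\smallbreak
For a graded algebra one inserts Koszul signs. The index $n$ will then still
refer to tensor length, and we call the other grading \emph{internal}. A
differential $\delta$ on the algebra extends to chains, with signs chosen so that
it anticommutes with $b$ and $B$.

\subsection{Calabi-Yau conditions}
Suppose that $R$ is \emph{homologically finite}, that is, perfect over
$R^e=R\otimes R^{\mathrm{op}}$, and put $R^\vee=\RHom_{R^e}(R,R\otimes R)$.
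Classes $\eta\in\Ho_n(R,N)$ then correspond, naturally in $N$, to morphisms
$\eta^+:R^\vee[n]\to N$ in the derived category of bimodules. A class
$\eta\in\HH_n(R)$ is \emph{nondegenerate} if $\eta^+$ is an isomorphism. The
algebra is \emph{Calabi-Yau} of dimension $n$ if such a class exists, and
\emph{exact Calabi-Yau} if one exists in the image of
$B:\HC_{n-1}(R)\to\HH_n(R)$. (The self-duality of $\eta^+$ required in
\cite{Ginz} is automatic, by \cite{VdB} Proposition C.1.)

\smallbreak
We work with a weaker condition, which makes sense for any algebra.

\begin{defn}
A class $\eta\in\HH_n(R)$ is \emph{unimodular} if there are linear maps
$\rho_N:\Ho_n(R,N)\to N$, natural in the bimodule $N$, such that
$\rho_R(\eta)=1$.
\end{defn}

A nondegenerate class $\eta$ is unimodular: take
$\rho_N(\zeta)=(\zeta^+\circ(\eta^+)^{-1})(1)$.

\section{Smooth algebras and superpotential algebras}

\subsection{Smooth algebras}
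An algebra $F$ is \emph{smooth} if it is finitely generated and its bimodule
$\Omega^1F$ of 1-forms is projective. In this case every square-zero extension of
$F$ splits (\cite{CQ1} Section 3), and $\HH_n(F)=0$ for $n\geq2$. The Connes
sequence then shows that
\begin{equation}\label{Sinj}
S:\HC_n(F)\to\HC_{n-2}(F)\ \text{ is injective for }n\geq2.
\end{equation}
If $F$ is \emph{connected} in the sense of \cite{Dav} Definition 4.3.2, then the
kernel of $B:\HC_0(F)\to\HH_1(F)$ is spanned by 1. This is all that we use of
connectedness.

\subsection{Ginzburg's dg algebra}
In \cite{Dav} Section 4.3, a \emph{GDGA} is built from a triple $(A,\omega,\xi)$.
Here $A$ is a connected graded algebra, obtained from a smooth algebra in degree
zero by freely adjoining finitely many generators of positive degree. The 2-form
$\omega$ is homogeneous and bisymplectic, and $\xi$ is a differential on $A$
preserving it. One adjoins a further generator $t$ of degree $|\omega|+1$, whose
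differential is the moment map of $\omega$, an element of $[A,A]$. A
\emph{superpotential algebra} is an algebra quasi-isomorphic to a GDGA for which
$\xi$ is Hamiltonian. We retain only the following features.

\begin{defn}\label{pres}
A \emph{commutator presentation} of an algebra $R$ is a quasi-isomorphism of dg
algebras $f:(\fD,\delta)\to R$ such that:
\begin{enumerate}
\item $\fD=A*k[t]$ and $A=F*k\langle v_1,\ldots,v_s\rangle$ as graded algebras,
where $F$ is smooth, connected and of degree zero, and $t$ and the $v_i$ have
positive degree;
\item $\delta A\subset A$ and $\delta t\in[A,A]$.
\end{enumerate}
\end{defn}

If a group algebra $R$ is quasi-isomorphic to a GDGA $\fD$, then the projection
$\fD\to\Ho_0(\fD)\cong R$ is a commutator presentation. Indeed, $t$ has positive
degree unless $\omega=0$. In that case $A=k$, and the homology $k[t]$ of $\fD$ is
not a group algebra.

\begin{prop}\label{stair}
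Let $f:\fD\to R$ be a commutator presentation, and put $n=|t|+1\geq2$. There is a
cycle $(y_n,y_{n-2},\ldots)\in CC_n(F)$ such that $f(y_n)$ is a Hochschild cycle
whose class is unimodular.
\end{prop}

\begin{proof}
Let $CC_{i,j}$ be the part of $CC_i(\fD)$ of internal degree $j$. The row $j=0$
is $CC(F)$. We claim that each row $j>0$ is $\partial$-exact at every $i>0$. By
Goodwillie's theorem (\cite{Goo} Section III.4), a degree zero derivation of a
nonnegatively graded dg algebra acts by zero on the image of $S$. Apply this to
the Euler derivation of $\fD$, with $\delta$ forgotten. It acts on row $j$ as
multiplication by $j$, so $S=0$ there, and $\HC_i$ embeds in $\HH_{i+1}$. The
latter vanishes for $i>0$, since $\Omega^1\fD$ is the sum of a free bimodule and
the projective bimodule induced from $\Omega^1F$. This proves the claim.

\smallbreak
Put $x_0=t$, and for $1\leq i\leq n-2$ choose $x_i\in CC_{i,n-1-i}$ with
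$\partial x_i=-\delta x_{i-1}$. This is possible for $i=1$ because $\delta t$ is
a sum of commutators. It is possible for $i>1$ by the claim, because
$\partial\delta x_{i-1}=\delta^2x_{i-2}=0$. We arrive at a cycle
\[
\delta x_{n-2}=(y_{n-2},y_{n-4},\ldots)\in CC_{n-2}(F).
\]
The $b$-cycle $By_{n-2}$ is a $b$-boundary. For $n\geq3$ this holds because
$\HH_{n-1}(F)=0$, and for $n=2$ because $y_0=\delta t\in\im b$. Choosing
$y_n\in C_n(F)$ with $by_n=-By_{n-2}$ gives a cycle in $CC_n(F)$.

\smallbreak
Let $x$ and $x'$ be the sums of the first and of the second components of the
$x_i$, so that $(b+\delta)x+Bx'=y_{n-2}$. Applying $B$ shows that
\[
\zeta=y_n-Bx
\]
is a cycle for $b+\delta$. Its component in $C_1(\fD)$ is $-(1,t)$. Since $f$
kills everything of positive internal degree, $f(\zeta)=f(y_n)$.

\smallbreak
It remains to construct $\rho$. Make $R\otimes R$ a $\fD$-bimodule by $f$ and the
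outer action. Let $\theta:\fD\to R\otimes R$ be the derivation with $\theta(A)=0$
and $\theta(t)=-1\otimes1$. Then $\theta\delta=0$, as it is a derivation
vanishing on $A$ and on $t$. For an $R$-bimodule $N$, define $C(\fD,N)\to N$ to
be zero outside $C_1$, and on $C_1$ by
\[
(m,a)\mapsto\sum a''ma',\qquad\text{where }\theta(a)=\sum a'\otimes a''.
\]
This map kills $\im b$ by the Leibniz rule, and kills $\im\delta$ because
$\theta\delta=0$. By the K\"unneth formula, $f:C(\fD,N)\to C(R,N)$ is a
quasi-isomorphism. We thus obtain natural maps $\rho_N:\Ho_n(R,N)\to N$, and
evaluating on the image of $\zeta$ in $C(\fD,R)$ gives $\rho_R[f(y_n)]=1$.
\end{proof}

\section{Fundamental group algebras of manifolds}

In this section $M$ is an aspherical $d$-manifold, $G=\pi_1(M)$ and $R=k[G]$.

\subsection{Poincar\'e duality}\label{PD}
For a bimodule $N$, let $N^{\ad}$ be $N$ with $G$ acting by conjugation. The map
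$g\mapsto g\otimes g^{-1}$ makes $R^e$ a free $k[G]$-module, and induction along
it takes the trivial module to $R$. Inducing the cellular chains of the universal
cover gives a finite resolution of $R$ by finitely generated free bimodules. So
$R$ is homologically finite, and
\[
\Ho_*(R,N)=\Ho_*(G,N^{\ad}),\qquad\Ho^*(R,N)=\Ho^*(G,N^{\ad}).
\]
In terms of the normalized homogeneous chains of $G$, the first identification is
the isomorphism of complexes
\begin{equation}\label{maclane}
(m,g_1,\ldots,g_n)\mapsto
g_1\cdots g_nm\otimes(1,\ g_1,\ g_1g_2,\ \ldots,\ g_1\cdots g_n).
\end{equation}
Poincar\'e duality (\cite{Bro} Section VIII.10) says that cap product with $[M]$
is an isomorphism
\begin{equation}\label{duality}
\Ho^{d-n}(G,V\otimes\mathrm{or})\cong\Ho_n(G,V),
\end{equation}
natural in the $k[G]$-module $V$, where $\mathrm{or}$ is the orientation
character.

\begin{prop}\label{CY}
If $M$ is orientable, then $R$ is Calabi-Yau of dimension $d$.
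\end{prop}

\begin{proof}
By \eqref{duality}, $\Ho^i(R,R\otimes R)\cong\Ho_{d-i}(R,R\otimes R)$, and by
naturality this respects the inner bimodule structures. The right hand side is
$R$ for $i=d$ and zero otherwise.
\end{proof}

\subsection{The volume cocycle}\label{vol}
Being torsion-free, $G$ acts freely on its finite nonempty subsets. The oriented
chains of the simplex with vertex set $G$ therefore form a free
$\mathbb{Z}[G]$-resolution of $\mathbb{Z}$. So every class in
$\Ho^d(G,\mathbb{Z})$ is represented by a homogeneous cocycle
$c:G^{d+1}\to\mathbb{Z}$ that vanishes whenever two arguments coincide.

\smallbreak
If $M$ is oriented, we choose such a $c$ with $\langle c,[M]\rangle=1$. Let
$\tr:R\to k$ take the coefficient of the identity, and define
$\tau:C_d(R)\to k$ by
\[
\tau(g_0,\ldots,g_d)=
\tr(g_0g_1\cdots g_d)\;c(1,\ g_1,\ g_1g_2,\ \ldots,\ g_1\cdots g_d).
\]
This formula and the next lemma make sense over any commutative ring.

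\begin{lem}\label{tau}
We have $\tau b=0$ and $\tau B=0$.
\end{lem}

\begin{proof}
Under \eqref{maclane}, $\tau$ becomes the cocycle $\tr\otimes c$, so $\tau b=0$.
The image of $B$ consists of combinations of terms $(1,g_1,\ldots,g_d)$. For such
a term either $\tr(g_1\cdots g_d)=0$, or the first and last arguments of $c$
coincide.
\end{proof}

\begin{prop}\label{unit}
Let $\eta\in\HH_n(R)$ be unimodular. Then $n=d$, the manifold $M$ is orientable,
and $R$ has a central unit $z$ with $\tr(z)=\tau(\eta)$.
\end{prop}

\begin{proof}
By naturality of $\rho$, the image of $\eta$ under any nonzero bimodule map
$R\to N$ is nonzero. First embed $R$ in an injective bimodule $N$. Since $R^e$ is
free over $k[G]$, the module $N^{\ad}\otimes\mathrm{or}$ is injective, and
\eqref{duality} forces $n=d$. Next use the augmentation $R\to k$. It gives
$\Ho_d(M,k)\neq0$, so $M$ is orientable.

\smallbreak
Now \eqref{duality} identifies the centre $\Ho^0(G,R^{\ad})$ of $R$ with
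$\HH_d(R)$, by $z\mapsto z\otimes[M]$. Write $\eta=z\otimes[M]$. Then
$\tau(\eta)=\tr(z)$. Multiplication by $z$ is a bimodule map, so
\[
1=\rho_R(\eta)=z\,\rho_R(1\otimes[M]),
\]
and $z$ is a unit.
\end{proof}

\subsection{Classes coming from smooth algebras}
In this subsection $M$ is oriented, $d\geq2$, and $f:F\to R$ is a homomorphism
from a smooth connected algebra. We show that $\tau f$ vanishes on $\HC_d(F)$.
For odd $d$ we do this by checking modulo a prime, which requires two lemmas. The
first extends a Hochschild 1-cycle upwards without introducing denominators.

\begin{lem}\label{lift}
For each $b$-cycle $y_1\in C_1(F)$ there is a finitely generated subring
$\Lambda\subset k$ with the following property. For every $r\geq1$ there are
chains $\gamma_1,\gamma_3,\ldots$, with $\gamma_i\in C_i(F)$, such that
$\gamma_1-y_1\in\im b$, every $f(\gamma_i)$ has coefficients in $\Lambda$, and
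\begin{equation}\label{ladder}
Db\gamma_{2m-1}=0,\qquad B\gamma_{2m-1}=m\,b\gamma_{2m+1}\qquad(1\leq m\leq r).
\end{equation}
\end{lem}

\begin{proof}
Write $F=\Phi/K$, with $\Phi$ free on finitely many generators $X_i$, and denote
images in $F$ by a bar. The extension $\Phi/K^2\to F$ has a splitting. Lifting
its values on the $\bar X_i$ gives an endomorphism $\phi$ of $\Phi$ that induces
the identity on $F$ and satisfies $\phi(K)\subset K^2$. Write
$y_1=\sum\bar a_jD\bar a_j'$, so that $w=\sum[a_j,a_j']$ lies in $K$. Let
$\Lambda$ be generated by the coefficients of the $a_j$, $a_j'$, $\phi(X_i)$ and
$f(\bar X_i)$.

\smallbreak
Given $r$, replace $a_j$ and $a_j'$ by their images under $\phi^r$. Their
coefficients stay in $\Lambda$ and $y_1$ is unchanged, but now $w\in K^{r+1}$.
Using the parallel identities
\[
[a,a'a'']=[aa',a'']+[a''a,a'],\qquad
aD(a'a'')\equiv aa'Da''+a''aDa'\pmod{\im b},
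\]
we find $u_i\in\Phi$, with coefficients in $\Lambda$, such that $w=\sum[u_i,X_i]$
and $y_1\equiv\sum\bar u_iD\bar X_i$ modulo $\im b$.

\smallbreak
The even forms on $F$ are an associative algebra under the Fedosov product
$\alpha\circ\beta=\alpha\beta-D\alpha\,D\beta$. For $a\in F$, equation
\eqref{forms} gives
\[
\alpha\circ a-a\circ\alpha=\bigl(b-(1+\kappa)D\bigr)(\alpha\,Da).
\]
Let $h$ be the homomorphism from $\Phi$ to this algebra with $h(X_i)=\bar X_i$.
Let $\gamma_1,\gamma_3,\ldots$ be the components of $\gamma=\sum h(u_i)D\bar X_i$.
Then $\gamma_1=\sum\bar u_iD\bar X_i$, and $f(\gamma)$ has coefficients in
$\Lambda$.

\smallbreak
Since $h(K)$ consists of forms of degree at least 2, the form
$h(w)=b\gamma-(1+\kappa)D\gamma$ vanishes in degrees up to $2r$. That is,
\[
b\gamma_1=0,\qquad b\gamma_{2m+1}=(1+\kappa)D\gamma_{2m-1}\qquad(1\leq m\leq r).
\]
Applying $D$ gives the first half of \eqref{ladder}. Applying $b$ then gives
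$(1-\kappa^2)\gamma_{2m-1}=0$. Hence
$B\gamma_{2m-1}=m(1+\kappa)D\gamma_{2m-1}=m\,b\gamma_{2m+1}$.
\end{proof}

\begin{lem}\label{modp}
Let $d\geq3$ be odd, and let $\mathbb{F}$ be a field of characteristic $p>d$. If
chains $\gamma_i\in C_i(\mathbb{F}[G])$ satisfy \eqref{ladder} with $r=p$, then
$\tau(\gamma_d)=0$.
\end{lem}

\begin{proof}
The words $(g_0,\ldots,g_n)$ with $g_1,\ldots,g_n\neq1$ form a basis of
$C_n(\mathbb{F}[G])$. Call a word \emph{essential} if $g_0\cdots g_n=1$ and at
least three of its vertices $1,g_1,g_1g_2,\ldots,g_1\cdots g_n$ are distinct.
Each term of $b$ conjugates the product and, up to translation, deletes a vertex.
The operator $D$ preserves the product, and translates the set of vertices when
the product is 1. So $b$, $D$, $\kappa$ and $B$ descend to the quotient $Q$ by the
span of the inessential words, and so does $\tau$. On $Q$ we have $\ker D=\im D$,
because $D$ kills the essential words with $g_0=1$ and maps the others
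bijectively onto them.

\smallbreak
Let $n<2p$. The operator $\kappa$ rotates the basis elements $Dg_0\cdots Dg_n$ of
$DQ_n$ up to sign, and defines an action of $\mathbb{Z}/(n+1)$. A word with
product 1 that is fixed by a rotation of order $p$ is either $(g,\ldots,g)$ with
$g^p=1$, or $(g,g',\ldots,g,g')$ with $(gg')^p=1$. As $G$ is torsion-free, it is
inessential. So $DQ_n$ is free over the Sylow $p$-subgroup, and hence projective
over $\mathbb{F}[\mathbb{Z}/(n+1)]$. With $\nu=1+\kappa+\cdots+\kappa^n$, it
follows that
\[
\ker\nu=\im(1-\kappa),\qquad\ker(1-\kappa)=\im\nu\qquad\text{on }DQ_n.
\]
We deduce that for $x\in Q_n$,
\begin{equation}\label{chase}
Bx=0\ \text{ and }\ Dbx=0\quad\Longrightarrow\quad x\in\im b+\im B.
\end{equation}
Indeed, $\nu Dx=0$ gives $Dx=(1-\kappa)Du=DbDu$ for some $u$, so $x=bDu+Dv$ for
some $v\in Q_{n-1}$. Then $(1-\kappa)Dv=DbDv=Dbx=0$, so
$Dv\in\nu DQ_{n-1}=BQ_{n-1}$.

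\smallbreak
We now show by descending induction on $m\leq p$ that
$\gamma_{2m-1}\in\im b+\im B$ in $Q$. For $m=p$, \eqref{chase} applies because
$B\gamma_{2p-1}=p\,b\gamma_{2p+1}=0$. If $\gamma_{2m+1}=bu+Bv$, then
\eqref{ladder} shows that \eqref{chase} applies to $\gamma_{2m-1}+m\,bv$. Thus
$\gamma_d\in\im b+\im B$, and Lemma \ref{tau} gives $\tau(\gamma_d)=0$.
\end{proof}

\begin{prop}\label{vanish}
For every cycle $y=(y_d,y_{d-2},\ldots)\in CC_d(F)$ we have $\tau f(y_d)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{tau}, the number $\lambda=\tau f(y_d)$ depends only on the class of
$y$. By \eqref{Sinj}, this class is determined by the class of the last component
of $y$ in $\HC_0(F)$ or $\HC_1(F)$.

\smallbreak
If $d$ is even, then $By_0=-by_2$, so the class of $y_0$ is a scalar $a$ by
connectedness. Thus $y$ is homologous to $(0,\ldots,0,a)$, and $\lambda=0$.

\smallbreak
Let $d=2l+1$, and suppose that $\lambda\neq0$. Take the ring $\Lambda$ given by
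Lemma \ref{lift} for $y_1$, and adjoin $1/\lambda$ and $1/d!$ to it. Let
$\mathfrak{m}$ be a maximal ideal. As $\Lambda$ is finitely generated,
$\Lambda/\mathfrak{m}$ is a finite field, and its characteristic $p$ exceeds $d$.
Choose the $\gamma_i$ for $r=p$. By \eqref{ladder}, the chains
$(-1)^mm!\,\gamma_{2m+1}$ for $0\leq m\leq l$ are the components of a cycle in
$CC_d(F)$. This cycle ends in $\gamma_1$, so it is homologous to $y$. Hence
$\lambda=(-1)^l\,l!\,\tau f(\gamma_d)$. This lies in $\mathfrak{m}$ by Lemma
\ref{modp}, which contradicts $1/\lambda\in\Lambda$.
\end{proof}

\section{Main results}

\subsection{The obstruction}

\begin{thm}\label{main}
Let $M$ be an aspherical manifold. Suppose that $k[\pi_1(M)]$ either
\begin{enumerate}
\item is exact Calabi-Yau, or
\item has a commutator presentation, as it does if it is a superpotential algebra
or is quasi-isomorphic to a GDGA.
\end{enumerate}
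Then $M$ is orientable, and $k[\pi_1(M)]$ has a central unit $z$ with $\tr(z)=0$.
In particular it has a nontrivial central unit.
\end{thm}

\begin{proof}
In case (1), let $\eta$ be a nondegenerate class in the image of $B$. In case
(2), let $\eta$ be the class given by Proposition \ref{stair}. In both cases
$\eta$ is unimodular. By Proposition \ref{unit}, its degree is $\dim M$, the
manifold is orientable, and there is a central unit $z$ with $\tr(z)=\tau(\eta)$.
Finally $\tau(\eta)=0$, by Lemma \ref{tau} in case (1) and by Proposition
\ref{vanish} in case (2).
\end{proof}

For orientable $M$, the proofs of case (1) and of Proposition \ref{CY} work over
a field of any characteristic.

\subsection{Hyperbolic manifolds}

\begin{lem}\label{hyp}
If $M$ is a hyperbolic manifold of dimension $d\geq2$, then the centre of
$k[\pi_1(M)]$ is $k$.
\end{lem}

\begin{proof}
An element $g$ in the support of a central element has finitely many conjugates.
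Choose a compact set whose translates under $\pi_1(M)$ cover $\mathbb{H}^d$. For
$x$ in this set and $h\in\pi_1(M)$, the distances
$\dist(hx,ghx)=\dist(x,h^{-1}ghx)$ are bounded. So $g$ moves all points a bounded
distance. It therefore fixes the sphere at infinity and preserves every geodesic.
Each point is the intersection of two geodesics, so $g=1$.
\end{proof}

\begin{cor}
Let $M$ be a hyperbolic manifold of dimension $d\geq2$. Then $k[\pi_1(M)]$ is not
exact Calabi-Yau and is not quasi-isomorphic to a GDGA, so it is not a
superpotential algebra. If $M$ is orientable, it is nevertheless Calabi-Yau of
dimension $d$.
\end{cor}

\begin{proof}
The negative statements follow from Theorem \ref{main} and Lemma \ref{hyp}. The
last statement is Proposition \ref{CY}.
\end{proof}

\section{A remark on exactness}

In \cite{Dav}, the statement about GDGAs is reduced to case (1) of Theorem
\ref{main} by extending $t$ to a cyclic cycle of $\fD$. The extension given there
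consists of the first step of the staircase in Proposition \ref{stair}. The full
staircase ends in a class in $\HC_{n-2}(F)$, which need not vanish. Compare
Yeung's theorem on deformed Calabi-Yau completions (\cite{Yeu} Theorem 1.1),
which obtains exactness under the hypothesis that the deformation parameter is
exact. The following example shows that the reduction is not available for
general algebras.

\begin{examp}
Let $q\in k^\times$ not be a root of unity, and put
$F=k\langle x,y,z^{\pm1}\rangle$. Adjoin $x^*,y^*,z^*$ in degree 1, with the
standard bisymplectic form, and $t$ in degree 2. The closed cyclic 1-form
$D(xyz-qxzy)+z^{-1}Dz$ defines a GDGA $\fD$, with
\begin{gather*}
\delta x^*=yz-qzy,\qquad\delta y^*=zx-qxz,\qquad\delta z^*=xy-qyx+z^{-1},\\
\delta t=[x,x^*]+[y,y^*]+[z,z^*].
\end{gather*}
Filter $\fD$ by giving weight 0 to $z$, weight 1 to $x,y,x^*,y^*$, and weight 2
to $z^*,t$. Passing to the associated graded algebra deletes the term $z^{-1}$.
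What remains is the minimal model of quantum affine 3-space, a Koszul algebra,
with $z$ inverted. Derived localization at an Ore set agrees with ordinary
localization \cite{BCL}, so its homology lies in degree zero. The same is
therefore true of the homology $R$ of $\fD$.

\smallbreak
Putting $v=yz$, the relations of $R$ become
\[
[v,x]=1,\qquad zxz^{-1}=qx,\qquad zvz^{-1}=q^{-1}v.
\]
So $R=\bigoplus_{i\in\mathbb{Z}}Ez^i$ is a skew Laurent extension of the first
Weyl algebra $E$. Since $E$ is simple and no nonzero power of $z$ acts on it by
an inner automorphism, $R$ has centre $k$. By \cite{Ginz} Theorem 3.6.4, $R$ is
Calabi-Yau of dimension 3, and so $\HH_3(R)\cong k$.

\smallbreak
Grade $R$ by powers of $z$. The Hochschild homology of $E$ is $k$, in degree 2,
and conjugation by $z$ acts trivially on it. The weight zero part of $\HH_*(R)$
is $\Ho_*(\mathbb{Z},\HH_*(E))$, which is $k$ in degrees 2 and 3 and vanishes
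otherwise. Thus all of $\HH_3(R)$ has weight zero, while the weight zero part of
$\HC_2(R)$ comes from $\HH_2(E)$. As $\HH_3(E)=0$, the map
$B:\HC_2(R)\to\HH_3(R)$ is zero. So $R$ is not exact Calabi-Yau.
\end{examp}

\begin{thebibliography}{99}

\bibitem{BCL} C.~Braun, J.~Chuang and A.~Lazarev, \emph{Derived localisation of
algebras and modules}, arXiv:1505.01146.

\bibitem{Bro} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in
Mathematics 87, Springer, 1982.

\bibitem{Bur} D.~Burghelea, \emph{The cyclic homology of the group rings},
Comment. Math. Helv. \textbf{60} (1985), 354--365.

\bibitem{Con} A.~Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{CQ1} J.~Cuntz and D.~Quillen, \emph{Algebra extensions and
nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem{CQ2} J.~Cuntz and D.~Quillen, \emph{Cyclic homology and nonsingularity},
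J. Amer. Math. Soc. \textbf{8} (1995), 373--442.

\bibitem{Dav} B.~Davison, \emph{Superpotential algebras and manifolds}, Adv.
Math. \textbf{231} (2012), 879--912; arXiv:1010.3564. We cite the arXiv version.

\bibitem{FT} B.~Feigin and B.~Tsygan, \emph{Additive $K$-theory}, Lecture Notes
in Mathematics 1289, Springer, 1987, 67--209.

\bibitem{Ginz} V.~Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.

\bibitem{Goo} T.~G.~Goodwillie, \emph{Cyclic homology, derivations, and the free
loopspace}, Topology \textbf{24} (1985), 187--215.

\bibitem{Jones} J.~D.~S.~Jones, \emph{Cyclic homology and equivariant homology},
Invent. Math. \textbf{87} (1987), 403--423.

\bibitem{Kal} D.~Kaledin, \emph{Cartier isomorphism and Hodge theory in the
non-commutative case}, arXiv:0708.1574.

\bibitem{Lam} T.~Lambre, \emph{Dualit\'e de Van den Bergh et structure de
Batalin-Vilkovisky sur les alg\`ebres de Calabi-Yau}, arXiv:0907.4033.

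\bibitem{Lod} J.-L.~Loday, \emph{Cyclic homology}, second edition, Springer,
1998.

\bibitem{Mis} V.~Mistry, \emph{Jacobi algebra presentations for fundamental group
algebras}, arXiv:2209.00697.

\bibitem{VdB} M.~Van den Bergh, \emph{Calabi-Yau algebras and superpotentials},
arXiv:1008.0599.

\bibitem{Yeu} W.-K.~Yeung, \emph{Relative Calabi-Yau completions},
arXiv:1612.06352.

\bibitem{Zal} A.~E.~Zalesskii, \emph{On a problem of Kaplansky}, Soviet Math.
Dokl. \textbf{13} (1972), 449--452.

\end{thebibliography}
\end{document}
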